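\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\divg}{div}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title{The Wronskian and Korenblum's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Korenblum's constant $c_2$ is the supremum of the radii $c$ for which
$\abs f\le\abs g$ on $c<\abs z<1$ forces $\norm f_{A^2}\le\norm g_{A^2}$ in the
Bergman space. Wikstr\"om recently obtained $c_2\ge0.52755$ with a
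computer-assisted proof. We give a short elementary proof of the stronger bound
$c_2\ge4/7=0.5714\ldots$. The idea is to compare $\abs f^2-\abs g^2$ with the
Wronskian $f'g-fg'$, by integration by parts on the inner disk and by the
Schwarz--Pick lemma on the annulus. The only numerical fact needed is $32<33$.
With the hyperbolic metric of the annulus, the same argument gives
$c_2\ge0.595$.
\end{abstract}
\maketitle

\section{Introduction}

We write $\D$ for the open unit disk and put $dA=\pi^{-1}\,dx\,dy$. A
holomorphic function $f$ on $\D$ belongs to the Bergman space $A^2(\D)$ when
\[
 \norm f_{A^2}^2=\int_\D\abs f^2\,dA
\]
is finite. A radius $c\in(0,1)$ is said to be \emph{admissible} if
$\norm f_{A^2}\le\norm g_{A^2}$ holds for all $f,g\in A^2(\D)$ such that
\begin{equation}\label{eq:domination}
 \abs{f(z)}\le\abs{g(z)}\qquad\text{whenever } c<\abs z<1.
\end{equation}
That admissible radii exist is Korenblum's maximum principle, and their
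supremum $c_2$ is Korenblum's constant. Decreasing $c$
strengthens~\eqref{eq:domination}, so admissibility passes to smaller radii.

The quotient $f/g$ may have poles in $\abs z\le c$, and near such a pole
$\abs f$ is larger than $\abs g$. One has to show that what $f$ gains there is
less than what it loses on the annulus. For $f\equiv c$ and $g(z)=z$, this
fails as soon as $c>1/\sqrt2$.

Hayman~\cite{Hayman1999} settled Korenblum's conjecture~\cite{Korenblum1991}
by showing that $0.04$ is admissible. Larger radii were found by
Hinkkanen~\cite{Hinkkanen1999} ($0.15724$), Schuster~\cite{Schuster2006}
($0.21$), Wang~\cite{Wang2006,Wang2011,Wang2025} (up to $0.3554$), Saha et
al.~\cite{Saha2026} ($0.356565$) and Wikstr\"om~\cite{WikstromMoment}
($0.4263$). Certificates of Pinho and Patankar reaching $0.447$ are reported
in~\cite{WikstromKernel}, where Wikstr\"om proves that $0.52755$ is admissible.
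His proof combines coefficient inequalities from Hardy spaces of the annulus, a
circle estimate based on theta functions, and a certificate with $776$ atoms,
verified in ball arithmetic for more than two million Taylor degrees. From
above, Wang~\cite{Wang2008} showed that $c_2<0.6779$.

Our purpose is to give a simple proof of the following theorem. Since
$4/7>0.52755$, it contains the main theorem of~\cite{WikstromKernel}.

\begin{theorem}\label{thm:main}
If $f,g\in A^2(\D)$ satisfy $\abs{f(z)}\le\abs{g(z)}$ for $4/7<\abs z<1$, then
$\norm f_{A^2}\le\norm g_{A^2}$. Thus every $c\le4/7$ is admissible, and
$c_2\ge4/7$.
\end{theorem}

\subsection*{The Wronskian inequalities}

We measure both the gain and the loss by one number, the mean modulus of the
Wronskian $W=f'g-fg'$ on the circle $\abs z=c$. Unlike $f/g$, the Wronskian is
holomorphic in all of $\D$.

\begin{theorem}\label{thm:wronskian}
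Suppose that $f$ and $g$ are holomorphic in $\D$ and
satisfy~\eqref{eq:domination}, and let
$m=\frac1{2\pi}\int_0^{2\pi}\abs{W(ce^{i\theta})}\,d\theta$. Then
\begin{align}
 \int_{\abs z<c}\bigl(\abs f^2-\abs g^2\bigr)\,dA
 &\le\frac{c^3}{2}\,m,\label{eq:inner}\\
 \int_{c<\abs z<1}\bigl(\abs g^2-\abs f^2\bigr)\,dA
 &\ge\frac{(1+c)(1-c)^2}{3}\,m.\label{eq:outer}
\end{align}
\end{theorem}

At $c=4/7$ the two constants are $32/343$ and $33/343$, and
Theorem~\ref{thm:main} follows. The key step is~\eqref{eq:inner}. It comes from
an exact formula: over the set where $\abs f>\abs g$, the Dirichlet integral of
$\abs f^2-\abs g^2$ is twice the integral of $\abs W^2$.

\subsection*{Adding the hyperbolic metric}

For~\eqref{eq:outer} we apply the Schwarz--Pick lemma to $f/g$ in disks
inscribed in the annulus. Applying it on the universal cover instead gives a
little more.

\begin{theorem}\label{thm:hyperbolic}
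Korenblum's maximum principle holds with $c=0.595$.
\end{theorem}

\subsection*{Relation to earlier proofs}

The general plan goes back to Hinkkanen~\cite{Hinkkanen1999} and
Schuster~\cite[\S2]{Schuster2006}. They bound the integral over the inner disk
by circle means of a subharmonic function, move these means out into the
annulus, and estimate them there by the hyperbolic geometry of $f/g$. Their
function is $\abs{f^2-\lambda fg}$, with $\lambda$ a value of $f/g$, so they
must control the oscillation of $f/g$ around an entire circle. With $\abs W$,
only a pointwise bound for $(f/g)'$ is required. That bound is an infinitesimal
counterpart of the estimate for $g(z)f(w)-f(z)g(w)$
in~\cite[Section~4]{WikstromKernel}. The remaining tools, in particular
Carleman's inequality~\cite{Carleman1921}, are classical. To our knowledge, the
new ingredient is~\eqref{eq:inner}. No result from the earlier papers on
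Korenblum's principle is used.

\subsection*{Organization}
Section~\ref{sec:inner} contains the proof of~\eqref{eq:inner}. In
Section~\ref{sec:outer} we prove~\eqref{eq:outer} and deduce
Theorem~\ref{thm:main}. Section~\ref{sec:hyperbolic}, which is not needed for
that theorem, treats Theorem~\ref{thm:hyperbolic}.

\subsection*{Notation}
We fix $0<c<1$ and set $\D_c=\{\abs z<c\}$, $\A=\{c<\abs z<1\}$ and
$\T_\rho=\{\abs z=\rho\}$. The functions $f$ and $g$ are always holomorphic in
$\D$ and satisfy~\eqref{eq:domination}, and
\[
 u=\abs f^2-\abs g^2,\qquad W=f'g-fg'.
\]
For $F$ holomorphic in $\D$, the mean
$M_1(\rho,F)=\frac1{2\pi}\int_0^{2\pi}\abs{F(\rho e^{i\theta})}\,d\theta$ is
non-decreasing in $\rho$, because $\abs F$ is subharmonic. Note that
$m=M_1(c,W)$.

\section{The estimate on the inner disk}\label{sec:inner}

We begin with Carleman's inequality~\cite{Carleman1921} and recall its standard
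proof; see also~\cite{Vukotic2003}.

\begin{lemma}[Carleman's inequality]\label{lem:carleman}
If $F$ is holomorphic in $\D$, then
\[
 \int_{\D_c}\abs F^2\,dA\le c^2M_1(c,F)^2.
\]
\end{lemma}

\begin{proof}
Assume that $F\not\equiv0$, and let $B$ be the finite Blaschke product formed
from the zeros of $F(cz)$ in $\D$. The quotient $F(cz)/B(z)$ is continuous on
$\overline\D$ and has no zeros in $\D$, so it has a holomorphic square root
$h=\sum_jh_jz^j$ in $\D$. Since $\abs B=1$ on $\T_1$, Parseval's identity gives
$\sum_j\abs{h_j}^2=M_1(c,F)$. By $\abs B\le1$ and the Cauchy--Schwarz
inequality,
\begin{align*}
 \frac1{c^2}\int_{\D_c}\abs F^2\,dA\le\int_\D\abs{h^2}^2\,dA
 &=\sum_{n\ge0}\frac1{n+1}\abs[\Big]{\sum_{j=0}^nh_jh_{n-j}}^2\\
 &\le\sum_{n\ge0}\sum_{j=0}^n\abs{h_j}^2\abs{h_{n-j}}^2=M_1(c,F)^2.\qedhere
\end{align*}
\end{proof}

Let $U=\{z\in\D_c:u(z)>0\}$. By~\eqref{eq:domination} and continuity, $u\le0$
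on $\T_c$. Hence $u$ vanishes on the whole boundary of the open set $U$, and
therefore
\begin{equation}\label{eq:parts}
 \int_U\bigl(\nabla u\cdot V+u\divg V\bigr)\,dA=0
\end{equation}
for every smooth vector field $V=(V_1,V_2)$ on $\D$. No regularity of
$\partial U$ is needed for this. Indeed, a horizontal line meets $U$ in at most
countably many disjoint open intervals, and $uV_1$ vanishes at their endpoints.
So $\int_U\partial_x(uV_1)\,dA=0$ by Fubini's theorem, and in the same way
$\int_U\partial_y(uV_2)\,dA=0$.

\begin{lemma}\label{lem:energy}
We have
\[
 \int_U\abs{\nabla u}^2\,dA=2\int_U\abs W^2\,dA.
\]
\end{lemma}

\begin{proof}
Since $u_z=f'\bar f-g'\bar g$ and $u_{z\bar z}=\abs{f'}^2-\abs{g'}^2$,
expanding gives
\[
 \abs{u_z}^2-u\,u_{z\bar z}
 =\abs{f'g}^2+\abs{fg'}^2-2\Real\bigl(f'g\,\overline{fg'}\bigr)=\abs W^2.
\]
In real notation,
\begin{equation}\label{eq:pointwise}
 \abs{\nabla u}^2-u\Delta u=4\abs W^2.
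\end{equation}
On the other hand, \eqref{eq:parts} with $V=\nabla u$ says that
$\int_U(\abs{\nabla u}^2+u\Delta u)\,dA=0$. Add this to the integral
of~\eqref{eq:pointwise} over $U$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:inner}]
Take $V=(x,y)$ in~\eqref{eq:parts}, so that $\divg V=2$. The Cauchy--Schwarz
inequality and Lemmas~\ref{lem:energy} and~\ref{lem:carleman} give
\begin{align*}
 \Bigl(2\int_Uu\,dA\Bigr)^2=\Bigl(\int_U\nabla u\cdot V\,dA\Bigr)^2
 &\le\int_{\D_c}\abs z^2\,dA\int_U\abs{\nabla u}^2\,dA\\
 &=c^4\int_U\abs W^2\,dA\le c^6m^2.
\end{align*}
As $u\le0$ on $\D_c\setminus U$, we conclude that
$\int_{\D_c}u\,dA\le\int_Uu\,dA\le c^3m/2$.
\end{proof}

\begin{remark}\label{rem:inner}
(a) The constant in~\eqref{eq:inner} is the best possible. For $f\equiv c$ and
$g(z)=z$ we have $m=c$, and both sides equal $c^4/2$.

(b) Identity~\eqref{eq:pointwise} is a form of Liouville's classical formula
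$\Delta\log(1-\abs\omega^2)=-4\abs{\omega'}^2/(1-\abs\omega^2)^2$ for
$\omega=f/g$. The use of $V=(x,y)$ is the familiar way of bounding the
torsional rigidity of a domain by its polar moment of inertia;
see~\cite{PolyaSzego1951}.
\end{remark}

\section{The estimate on the annulus}\label{sec:outer}

If $g\equiv0$, then $f\equiv0$ and there is nothing to prove. Otherwise $f/g$
is bounded on $\A$ away from the zeros of $g$, so it extends to a holomorphic
function $\omega$ on $\A$ with $\abs\omega\le1$. On $\A$ we then have
\begin{equation}\label{eq:omega}
 W=g^2\omega',\qquad\abs g^2-\abs f^2=\abs g^2\bigl(1-\abs\omega^2\bigr).
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $p\ge0$ be continuous on $[c,1]$, and suppose that
$p(\abs z)\abs{\omega'(z)}\le1-\abs{\omega(z)}^2$ on $\A$. Then
\[
 \int_\A\bigl(\abs g^2-\abs f^2\bigr)\,dA\ge m\int_c^12\rho\,p(\rho)\,d\rho.
\]
\end{lemma}

\begin{proof}
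By~\eqref{eq:omega}, $\abs g^2-\abs f^2\ge p(\rho)\abs W$ on $\T_\rho$ for
$c<\rho<1$. Integrate in polar coordinates and use
$M_1(\rho,W)\ge M_1(c,W)=m$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:outer}]
Let $z=\rho e^{i\theta}\in\A$. The open disk with centre
$a=\frac{1+c}2e^{i\theta}$ and radius $R=\frac{1-c}2$ contains $z$ and lies in
$\A$. The Schwarz--Pick lemma for this disk reads
\[
 \frac{R^2-\abs{z-a}^2}{R}\,\abs{\omega'(z)}\le1-\abs{\omega(z)}^2,
\]
and it holds trivially if $\omega$ is a unimodular constant. Since
$R^2-\abs{z-a}^2=(\rho-c)(1-\rho)$, Lemma~\ref{lem:transfer} applies with
\[
 p(\rho)=\frac{2(\rho-c)(1-\rho)}{1-c}.
\]
This function is symmetric about $\rho=(1+c)/2$, so
\[
 \int_c^12\rho\,p(\rho)\,d\rho=(1+c)\int_c^1p(\rho)\,d\rho
 =\frac{(1+c)(1-c)^2}{3}.\qedhere
\]
\end{proof}

Both parts of Theorem~\ref{thm:wronskian} are now established.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
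Subtracting~\eqref{eq:inner} from~\eqref{eq:outer} with $c=4/7$, we get
\[
 \norm g_{A^2}^2-\norm f_{A^2}^2
 \ge\Bigl(\frac{33}{343}-\frac{32}{343}\Bigr)m\ge0.\qedhere
\]
\end{proof}

\section{A lower bound from the hyperbolic metric}\label{sec:hyperbolic}

Put $\ell=\log(1/c)$. The next lemma is the Schwarz--Pick lemma for the
hyperbolic metric of $\A$; see~\cite[Section~12.2]{BeardonMinda2007}.

\begin{lemma}\label{lem:hyperbolic}
The hypothesis of Lemma~\ref{lem:transfer} holds with
\[
 p(\rho)=\frac{2\ell}{\pi}\,\rho\sin\frac{\pi\log(1/\rho)}{\ell}.
\]
\end{lemma}

\begin{proof}
The function $\varphi(\zeta)=\exp\bigl(\frac{i\ell}\pi\log\zeta\bigr)$ maps the
upper half-plane onto $\A$. If $z=\varphi(\zeta)$ and $\rho=\abs z$, then
$\arg\zeta=\pi\log(1/\rho)/\ell$ and
$\abs{\varphi'(\zeta)}=\ell\rho/(\pi\abs\zeta)$. Thus
$p(\rho)=2\abs{\varphi'(\zeta)}\Imag\zeta$. The Schwarz--Pick lemma for
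$\omega\circ\varphi$ in the half-plane now gives
\[
 p(\rho)\abs{\omega'(z)}=2\abs{(\omega\circ\varphi)'(\zeta)}\Imag\zeta
 \le1-\abs{\omega(z)}^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyperbolic}]
For this $p$, the substitution $\rho=e^{-t}$ yields
\[
 \int_c^12\rho\,p(\rho)\,d\rho
 =\frac{4\ell}\pi\int_0^\ell e^{-3t}\sin\frac{\pi t}\ell\,dt
 =\frac{4\ell^2(1+c^3)}{9\ell^2+\pi^2}.
\]
By Lemma~\ref{lem:transfer} and~\eqref{eq:inner}, $c$ is admissible when this
number is at least $c^3/2$, that is, when
\begin{equation}\label{eq:criterion}
 \pi^2c^3\le(8-c^3)\,\ell^2.
\end{equation}
Let $c=0.595$, so that $c^3<0.211$. With $s=(1-c)/(1+c)=81/319>0.2539$, we have
\[
 \ell=\log\frac{1+s}{1-s}>2s+\frac{2s^3}3>0.518,
\]
and hence $\ell^2>0.268$. Therefore
\[
 \pi^2c^3<9.87\cdot0.211<2.085<7.789\cdot0.268<(8-c^3)\,\ell^2.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:limit}
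(a) Condition~\eqref{eq:criterion} fails at $c=0.6$. The exact value of $c_2$
remains open. Together with Wang's upper bound, we have $0.595\le c_2<0.6779$.

(b) Wikstr\"om shows in~\cite[Section~7]{WikstromKernel} that his criterion
fails for $c\ge0.527558$. This does not conflict with our results. If
$f=\sum a_kz^k$ and $g=\sum b_kz^k$, that criterion uses two particular
families of inequalities for the numbers $\abs{a_k}^2-\abs{b_k}^2$, whereas
$W=\sum_{j\ne k}(j-k)a_jb_kz^{j+k-1}$ involves products of coefficients of
different degrees.
\end{remark}

\section*{Declarations}
This paper was written by an AI system (Claude, Anthropic). The proofs use no
computer calculations, and there are no associated data or programs.

\end{document}
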